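# A short proof that dense hard-ball gases conserve only the energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smirnov proved that a polynomial-in-momentum first integral of a hard-ball gas in a box is a polynomial in the kinetic energy whenever the collision graph is connected. He also proved that such an integral of a billiard in a polytope is independent of position. We obtain both theorems from one integration by parts, followed, for the gas, by a short piece of linear algebra. The proof is self-contained. It also covers arbitrary masses and radii, convex polyhedral containers, and integrals of class $C^2$.

## 1. Results and earlier work

A billiard particle moves by $\dot q=p$, $\dot p=0$. At a regular boundary point with unit normal $\nu$, its momentum changes to
$$Rp=p-2\langle p,\nu\rangle\nu .$$
A *first integral* is a function $f(q,p)$ that is constant along trajectory segments. It is a *polynomial integral* if $f=\sum_{|\alpha|\le r}c_\alpha(q)p^\alpha$. No regularity of the coefficients $c_\alpha$ is assumed.

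A *polytope* is a finite union of compact convex polytopes, the union having nonempty connected interior.

**Theorem 1.** *Let $K\subset\mathbb R^d$, $d\ge2$, be a polytope. Every polynomial integral of the billiard in $K$ has the form $f(q,p)=Q(p)$. The polynomial $Q$ is invariant under the closed group $G_K$ generated by the linear reflections in the facets. If $G_K=O(d)$, then $f$ is a polynomial in the kinetic energy.*

Now consider $N$ balls of radius $\rho$ and unit mass in a rectangular box in $\mathbb R^d$, colliding elastically with each other and with the walls. The vector of centers $q=(q_1,\dots,q_N)$ moves as a billiard particle in the open set of configurations with no contacts or overlaps. Fix a connected component $\Omega$ of this set. Its *collision graph* joins $i$ and $j$ if the balls can be moved within $\Omega$ to a configuration where $i$ and $j$ collide and no other collision occurs.

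**Theorem 2.** *Let $N,d\ge2$. If the collision graph is connected, then every polynomial integral on $\Omega$ is a polynomial in the total kinetic energy $\frac12\sum_i|p_i|^2$.*

**Earlier work.** Kozlov [4, Theorem 11] proved Theorem 2 for thin gases, whose whole configuration space is connected, assuming $C^1$ coefficients. He asked about dense gases and about polytopes [4, §9]. Smirnov [6] answered both questions by proving Theorems 1 and 2. His are the only proofs I know.

Smirnov first shows that $f$ is a polynomial in $(q,p)$. For the gas, he then continues the collision laws to unphysical configurations and runs an auxiliary billiard in which two balls overlap. Two density statements about orbits in a disc show that $f$ is invariant under exchange of these balls. Exchanges carry wall symmetries from ball to ball, which makes $f$ periodic, hence constant, in $q$. The last step, from $Q(p)$ to the energy, is referred to Kozlov's proof. Theorem 1 has a separate proof, through convergence of the Motzkin–Schoenberg reflection walk.

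**What is new.** The contribution is a simpler proof. A single identity, (4) below, gives position independence in both theorems, without using the collision graph. The boundary term of the same identity reduces the rest of Theorem 2 to linear algebra. This removes the auxiliary billiard, the density arguments, the exchange and wall symmetries, the reflection walk, and the appeal to [4]. Since balls are never exchanged, they need not be identical. Section 6 records the resulting extensions, which are not in [6].

**Sources of the ideas.** Lemma 3 is Kozlov's lemma in the form given by Smirnov, and we prove it by Smirnov's interpolation idea. Identity (4) is a flat version of the Pestov identity with reflecting boundary, used in tomography by Ilmavirta–Salo [3] and Ilmavirta–Paternain [2]. It is also an integrated form of the monotonicity of the infinitesimal Lyapunov function in Chernov–Simányi [1]. Section 5 is related to the transitivity criterion of Simányi–Szász [5]. No result from these papers is assumed.

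## 2. The billiard table

In Theorem 1 put $n=d$ and $\Omega=\operatorname{int}K$. In Theorem 2 put $n=dN$. In both cases $\Omega\subset\mathbb R^n$ is bounded, open and connected. Its boundary lies in finitely many distinct hypersurfaces, each a hyperplane or a cylinder $|q_i-q_j|=2\rho$.

Call a boundary point a *corner* if it lies on two of these hypersurfaces. Any two of them meet in an algebraic set of dimension at most $n-2$, so the corners form a compact set of zero area. The rest of the boundary, $\Sigma$, is a smooth hypersurface of finite area with $\Omega$ locally on one side. For the gas, $ij$ is an edge exactly when $\Sigma$ contains a collision of $i$ and $j$.

Let $\nu$ be the unit normal on $\Sigma$ pointing into $\Omega$. For $u\in\mathbb R^n$ and $\psi\in C^1(\mathbb R^n)$, the divergence theorem reads
$$\int_\Omega\langle u,\nabla\psi\rangle=-\int_\Sigma\langle u,\nu\rangle\,\psi. \tag{1}$$
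(The corners are harmless for the usual reason. Cover them by finitely many balls whose radii satisfy $\sum r_k^{n-1}<\varepsilon$. Multiply $\psi$ by a cutoff $0\le\chi\le1$ that is $0$ on these balls, is $1$ outside their doubles, and has $\int|\nabla\chi|=O(\varepsilon)$. Apply the smooth theorem and let $\varepsilon\to0$.)

For a vector $\xi$ tangent to $\Sigma$, let $S\xi$ be the derivative of $\nu$ along $\xi$. It is again tangent. On a hyperplane, $S=0$. For a cylinder, let $P_{ij}$ be the orthogonal projection onto the $d$-dimensional space
$$V_{ij}=\{u\in(\mathbb R^d)^N:\ u_i=-u_j,\ \ u_k=0\text{ for }k\ne i,j\}.$$
The cylinder is $|P_{ij}q|=c$ with $c=\sqrt2\rho$, and $\Omega$ lies outside it. Hence $\nu=P_{ij}q/c\in V_{ij}$ and
$$\langle S\xi,\xi\rangle=|P_{ij}\xi|^2/c. \tag{2}$$
Thus $\langle S\xi,\xi\rangle\ge0$ everywhere on $\Sigma$.

## 3. Regularity

**Lemma 3.** *A polynomial integral agrees on $\Omega\times\mathbb R^n$ with a polynomial in $(q,p)$.*

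*Proof.* Let $U\subset\Omega$ be an open ball. Lagrange interpolation on a finite product grid in $U$ gives points $y_k\in U$ and polynomials $L_k$ such that $h=\sum_k h(y_k)L_k$ for every polynomial $h$ of degree at most $r$. For $q\in U$, apply this to $h(y)=f(q,y-q)$ at $y=q+p$:
$$f(q,p)=\sum_k f(q,y_k-q)\,L_k(q+p)=\sum_k f(y_k,y_k-q)\,L_k(q+p).$$
The second equality is invariance along the segment from $q$ to $y_k$. The last expression is a polynomial in $(q,p)$. The polynomials obtained from overlapping balls coincide, and $\Omega$ is connected. ∎

We denote this polynomial by $f$ as well. Invariance under free flight and under reflection gives, by continuity,
$$\langle p,\nabla_qf(q,p)\rangle=0\quad(q\in\overline\Omega),\qquad\quad f(q,p)=f(q,Rp)\quad(q\in\Sigma). \tag{3}$$

## 4. The identity

Write $a=\nabla_qf$ and $b=\nabla_pf$. For $q\in\Sigma$ define
$$\xi=\langle p,\nu\rangle\, b-\langle b,\nu\rangle\, p .$$
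This vector is orthogonal to $\nu$, so it is tangent to $\Sigma$.

**Proposition 4.** *Let $f\in C^2(\mathbb R^{2n})$ satisfy (3). For every ball $B$ centered at $p=0$,*
$$\int_B\int_\Omega|\nabla_qf|^2+\int_B\int_\Sigma\langle S\xi,\xi\rangle=0. \tag{4}$$

*Proof.* Let $D=\langle p,\nabla_q\rangle$. Differentiating $Df=0$ in $q$ and in $p$ gives $Da=0$ and $Db=-a$. Hence $D\langle a,b\rangle=-|a|^2$. By (1) with $u=p$, and since $\langle a,p\rangle=0$,
$$\int_\Omega|a|^2=\int_\Sigma\langle p,\nu\rangle\langle a,b\rangle=\int_\Sigma\langle a,\xi\rangle. \tag{5}$$

Fix $(q,p)$ with $q\in\Sigma$, and let primes denote values at $(q,Rp)$. Differentiating $f(q,p)=f(q,Rp)$ in $p$ gives $b'=Rb$. Therefore $\xi'=-R\xi=-\xi$.

Now differentiate the same equation in $q$ along the tangent vector $\xi$, keeping $p$ fixed. The derivative of $Rp$ is $-2\langle p,S\xi\rangle\nu-2\langle p,\nu\rangle S\xi$. Since $R$ reverses $\nu$ and fixes $S\xi$, we get
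$$\begin{aligned}
\langle a,\xi\rangle-\langle a',\xi\rangle
&=\big\langle Rb,\,-2\langle p,S\xi\rangle\nu-2\langle p,\nu\rangle S\xi\big\rangle\\
&=2\langle b,\nu\rangle\langle p,S\xi\rangle-2\langle p,\nu\rangle\langle b,S\xi\rangle\\
&=-2\langle S\xi,\xi\rangle .
\end{aligned}$$
The left side is $\langle a,\xi\rangle+\langle a',\xi'\rangle$. Its two terms have the same integral over $B$, because $R$ preserves $B$ and its volume. So $\int_B\langle a,\xi\rangle=-\int_B\langle S\xi,\xi\rangle$. Integrating (5) over $B$ gives (4). ∎

Both integrands in (4) are continuous and nonnegative, and $B$ is arbitrary. So both vanish identically. Together with (3), this gives
$$f(q,p)=Q(p),\qquad\text{and}\qquad Q\circ R=Q,\quad\langle S\xi,\xi\rangle=0\quad\text{at every point of }\Sigma. \tag{6}$$

**Proof of Theorem 1.** Every facet contains a point of $\Sigma$. So by (6) and continuity, $f=Q(p)$ is invariant under $G_K$. If $G_K=O(d)$, then $Q$ is constant on spheres about the origin. Any such polynomial is a polynomial in $|p|^2$: for a unit vector $e$ we have $Q(p)=Q(|p|e)$, and $t\mapsto Q(te)$ is an even polynomial. ∎

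## 5. Proof of Theorem 2

By (6), $f=Q(p)$. We show that $\nabla Q$ is radial. For $u\in\mathbb R^n\setminus\{0\}$ consider the rational function
$$\lambda_u(p)=\frac{\langle\nabla Q(p),u\rangle}{\langle p,u\rangle}.$$
By a *normal* we mean $\nu(q)$ for some $q\in\Sigma$.

Let $\nu$ be the normal at a collision of balls $i$ and $j$. By (2) and (6), the vector $\xi=\langle p,\nu\rangle\nabla Q-\langle\nabla Q,\nu\rangle p$ is orthogonal to $V_{ij}$. That is,
$$\lambda_u=\lambda_\nu\qquad\text{for all }u\in V_{ij}\setminus\{0\}. \tag{7}$$
Fix one edge of the collision graph, and let $\lambda$ be the common function in (7) for that edge. Put
$$W=\{u\in\mathbb R^n:\ \langle\nabla Q,u\rangle=\lambda\,\langle p,u\rangle\ \text{ identically in }p\}.$$
This is a linear subspace. It contains the space $V_{ij}$ of the chosen edge, so $\dim W\ge d\ge2$. We show in three steps that $W=\mathbb R^n$.

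*(a) A normal $\nu$ that is not orthogonal to $W$ lies in $W$.* Let $R$ be the reflection along $\nu$. Since $Q\circ R=Q$, we have $\lambda_{Ru}=\lambda_u\circ R$ for all $u\neq0$. Since $\dim W\ge2$, some nonzero $u\in W$ is fixed by $R$, and this $u$ gives $\lambda=\lambda\circ R$. The same formula now shows that $RW\subset W$. So $2\langle w,\nu\rangle\nu=w-Rw\in W$ for every $w\in W$, which proves (a).

*(b) Every normal lies in $W$.* Suppose $V_{ij}\subset W$, and let $\nu$ be the normal at a collision of ball $i$ with a wall or a ball. Either $\nu\in V_{ij}$, or $\nu_i\ne0=\nu_j$. In both cases $\nu$ is not orthogonal to $V_{ij}$, so $\nu\in W$ by (a). If the collision is with ball $k$, then (7) also gives $V_{ik}\subset W$. The same holds with $i$ and $j$ interchanged. Starting from the chosen edge, this argument reaches every ball, because the graph is connected.

*(c) The normals span $\mathbb R^n$.* If $u$ is orthogonal to all of them, then (1) with $\psi(q)=\langle u,q\rangle$ gives $|u|^2\operatorname{vol}\Omega=0$.

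Thus $W=\mathbb R^n$, that is, $\nabla Q=\lambda p$. So $Q$ is constant on spheres about the origin. As in the proof of Theorem 1, it is a polynomial in $|p|^2$. ∎

## 6. Extensions

This section is not needed for Theorems 1 and 2.

**Theorem 5.** *Let $N,d\ge2$. Let the balls have arbitrary positive masses and radii, and let the container be a bounded convex polytope.*

1. *If the collision graph is connected, every polynomial integral is a polynomial in the kinetic energy.*
2. *If the collision graph is connected, every first integral that extends to a $C^2$ function on $\mathbb R^{2n}$ is a function of the kinetic energy.*
3. *Let the container be a box with coordinate walls, and let the graph be arbitrary. The algebra of polynomial integrals is generated by the kinetic energies of the components of the graph with at least two vertices, together with the squared momentum coordinates $p_{i,1}^2,\dots,p_{i,d}^2$ of each isolated vertex $i$.*

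*Proof.* (1) Use the coordinates $x_i=\sqrt{m_i}\,q_i$ and put $p=\dot x$. The energy is then $\frac12|p|^2$, and elastic collisions are billiard reflections. In the definition of $V_{ij}$, replace $u_i=-u_j$ by $\sqrt{m_i}\,u_i=-\sqrt{m_j}\,u_j$. Then $|P_{ij}x|$ is a constant multiple of $|q_i-q_j|$, so pair collisions again occur on cylinders $|P_{ij}x|=c_{ij}$, with $\Omega$ outside. Wall collisions occur on hyperplanes whose normals involve only one ball. Sections 2–5 now apply unchanged.

(2) Omit Lemma 3, since Proposition 4 needs only $C^2$ regularity. In Section 5, read the identities between the functions $\lambda_u$ as holding almost everywhere. Then $\nabla Q$ is radial almost everywhere, and hence everywhere by continuity.

(3) The listed functions are clearly conserved. Conversely, (6) and step (c) do not use the graph. Each normal involves the balls of just one component $C$. So by (c), the normals belonging to $C$ span the whole space of the variables $p_C=(p_i)_{i\in C}$.

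If $C$ has an edge, define $W$ using that edge. Steps (a) and (b) put all the normals belonging to $C$ in $W$, so $Q$ depends on $p_C$ only through $|p_C|$. If $C=\{i\}$, these normals are coordinate vectors up to sign, so $Q\circ R=Q$ makes $Q$ even in each $p_{i,k}$. The even-polynomial argument from Theorem 1, applied to each group of variables, finishes the proof. ∎
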